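\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Qplus}{\mathbb{Q}_{\ge 0}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\MCH}{\textup{Min-Cost-Hom}}
\newcommand{\CSP}{\textup{CSP}}
\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\opt}{opt}

\title{Approximability of the Minimum Cost Homomorphism Problem
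on Three-Element and Larger Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The (extended) \emph{minimum cost homomorphism problem} (\MCH) asks for a
cheapest solution to a constraint satisfaction instance, with relations and
unary cost functions drawn from a fixed language. Uppman determined which
three-element languages can be solved exactly in polynomial time, and that
question has since been answered for all finite domains. Constant-factor
approximability has been classified only in special cases, most recently by
Kozik and \v{Z}ivn\'y for languages with all unary costs and a conservative
majority polymorphism.

We classify constant-factor approximability for every three-element language.
Each problem is solvable exactly in polynomial time, or approximable within some
constant factor but not within all, or hard to approximate within any constant
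factor. We give algebraic criteria for the three cases. The classification
holds on every finite domain, with arbitrary relations, as long as each cost
function has at most two zeros. One hardness case uses the recently announced
proof of the Unique Games Conjecture.
\end{abstract}

\section{Introduction}

An instance of the \emph{constraint satisfaction problem} (\CSP) asks for an
assignment of values to variables that meets a list of constraints. In the
\emph{(extended) minimum cost homomorphism problem} $\MCH(\Gamma,\Delta)$ the
constraints use relations from a set $\Gamma$, and we also wish to minimise a
weighted sum of unary cost functions from a set $\Delta$. Vertex cover, minimum
cut, nearest codeword and the minimum solution problem (Min-Sol) are all of this
form.

Exact optimisation is well understood. Uppman~\cite{uppman} proved that on a
three-element domain each problem $\MCH(\Gamma,\Delta)$ is in PO or NP-hard, and
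described the tractable languages. The same dichotomy is now known for all
valued CSPs on all finite domains, by work of Kozik and Ochremiak~\cite{ko} and
Kolmogorov, Krokhin and Rol\'inek~\cite{kkr} together with the \CSP\ dichotomy
of Bulatov~\cite{bulatov} and Zhuk~\cite{zhuk}.

These theorems do not say which of the NP-hard problems can be approximated.
The Boolean case goes back to Khanna, Sudan, Trevisan and
Williamson~\cite{kstw}. On larger domains attention has centred on
\emph{conservative} languages, where all unary costs are available. DeHaan,
Huang and Lee~\cite{dhl}, building on Dalmau, Krokhin and Manokaran~\cite{dkm},
showed that a constant factor then requires a near-unanimity polymorphism. They
also showed that the dual discriminator suffices and that, under the Unique
Games Conjecture, near-unanimity does not suffice already on three elements.
Kozik and \v{Z}ivn\'y~\cite{kz} proved a dichotomy for conservative languages
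with a majority polymorphism. The three-element case remained open, even for
conservative languages.

We settle this case as part of a result on arbitrary finite domains. Call a
finite language \emph{narrow} if each of its cost functions is
$\{0,\infty\}$-valued or takes the value $0$ at no more than two points. Every
three-element language is narrow. So is every language with injective cost
functions, whatever its domain. Zero-cores are defined in
Section~\ref{s:core}; every language has one.

\begin{theorem}\label{r:main}
Let $(\Gamma,\Delta)$ be a narrow language on any finite domain, and let
$(\Gamma',\Delta')$ be a zero-core of it. One of the following holds.
\begin{enumerate}
\item $\MCH(\Gamma,\Delta)$ is in PO by Theorem~\ref{r:exact}.
\item $(\Gamma',\Delta')$ satisfies the hypothesis of Theorem~\ref{r:apx}, and
$\MCH(\Gamma,\Delta)$ is in APX but is NP-hard to approximate within some
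constant $C>1$.
\item $\MCH(\Gamma,\Delta)$ is NP-hard to approximate within every constant.
\end{enumerate}
\end{theorem}

For conservative three-element languages the boundary of APX is easy to state.
Absorption is defined in Section~\ref{s:pol}; here it refers to the conservative
polymorphisms of $\Gamma$.

\begin{corollary}\label{r:conservative}
Let $\Gamma$ be a finite set of relations on a three-element set $D$, and let
$\Delta$ consist of all functions $D\to\{0,1,\infty\}$. Suppose that $\Gamma$
has a conservative near-unanimity polymorphism, and that for every two-element
set $Z\subseteq D$ that does not absorb $D$, some conservative binary
polymorphism is commutative on $Z$. Then $\MCH(\Gamma,\Delta)$ is in APX.
Otherwise it is NP-hard to approximate within every constant.
\end{corollary}

One branch of the hardness proof is a reduction from Min-UnCut, which is itself
equivalent, up to constant factors, to a three-element \MCH. Min-UnCut is hard
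to approximate within every constant under the Unique Games
Conjecture~\cite{kkmo}. Proofs of the conjecture and of this consequence were
announced in 2026~\cite{openai}, and we use them as a black box. A reader who
prefers not to rely on these preprints should take that one branch as
conditional. It does not arise if each cost function has at most one zero, as in
Min-Sol.

The main new ingredient is the algorithm of Theorem~\ref{r:apx}. It needs
neither a near-unanimity polymorphism nor bounded width. Like the exact
algorithm of~\cite{kkr}, it solves a linear program over projections of the
feasible set. The rounding is a timed propagation, in the spirit of region
growing for cuts~\cite{gvy}. Its derivations are trees, along which the loss
could a priori grow exponentially. We use absorption~\cite{bkozik} to prune each
derivation so that boundedly many of its steps are in progress at any time,
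which makes the loss linear. For hardness we combine a Ramsey argument of Barto
and Kazda~\cite{bkazda} with the set cover reduction of~\cite{ly,abss}. The use
of Min-UnCut follows~\cite{dhl,kz}. The separation of case~1 from the other two
cases is a short consequence of known results.

We do not classify cost functions with three or more zeros. In particular the
conservative problem on larger domains stays open, and there our theorem and
that of~\cite{kz} are incomparable. It is observed in~\cite{kz} that identities
satisfied by polymorphisms cannot describe the boundary of APX. Our criterion is
consistent with this, since it refers to specific subsets of the domain.

Section~\ref{s:prelim} fixes terminology and Section~\ref{s:tractable} presents
the algorithms. Section~\ref{s:tools} gathers the tools for hardness,
Section~\ref{s:core} treats zero-cores, and Section~\ref{s:main} proves
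Theorem~\ref{r:main}. The longer proofs are in Appendix~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

A finite \emph{language} on a finite set $D$ consists of a finite set $\Gamma$
of relations on $D$ and a finite set $\Delta$ of functions
$D\to\Qplus\cup\{\infty\}$. It defines the problem $\MCH(\Gamma,\Delta)$.
\begin{description}
\item[Instance:] A set $V$ of variables, constraints $(s,R)$ with $R\in\Gamma$
and $s$ a tuple of variables, and weights $w:V\times\Delta\to\Qplus$.
\item[Solution:] A map $\phi:V\to D$ with $\phi(s)\in R$ for each constraint
$(s,R)$.
\item[Measure:] $m(\phi)=\sum_{x,\nu}w(x,\nu)\,\nu(\phi(x))$, where
$0\cdot\infty=0$.
\end{description}
The least measure of a solution to an instance $I$ is $\opt(I)$, with
$\opt(I)=\infty$ if there is no solution. A problem is in APX if, for some
constant $C$, a polynomial-time algorithm finds a solution of measure at most
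$C\opt(I)$ whenever $\opt(I)<\infty$. It is in PO if $C=1$ is possible.

\subsection{Notation}

For $\nu\in\Delta$ let $Z_\nu=\{d:\nu(d)=0\}$ and $F_\nu=\{d:\nu(d)<\infty\}$.
For $\emptyset\ne Z\subseteq F\subseteq D$ let $\chi_{Z,F}$ be $0$ on $Z$, $1$
on $F\setminus Z$ and $\infty$ elsewhere. The \emph{cost pairs} of the language
are the pairs $(Z_\nu,F_\nu)$ with $Z_\nu\ne\emptyset$. Put
\begin{align*}
\Gamma^\circ&=\Gamma\cup\{F_\nu:\nu\in\Delta\}
  \cup\{Z_\nu:\nu\in\Delta,\ Z_\nu\ne\emptyset\},\\
\Delta^\circ&=\{\chi_{Z,F}:(Z,F)\text{ is a cost pair}\}.
\end{align*}
An application of some $\chi_{Z,F}$ to a variable, with positive weight, is a
\emph{soft constraint}. We fix rationals $0<\lambda\le\mu$ such that all
positive finite values of functions in $\Delta$ lie in $[\lambda,\mu]$.

\subsection{Polymorphisms}\label{s:pol}

An operation \emph{preserves} a relation if, applied coordinatewise to tuples of
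the relation, it always returns a tuple of the relation. The operations that
preserve all relations in $\Gamma$ are its \emph{polymorphisms}, and they form
the set $\pol(\Gamma)$. Throughout,
\[
\cl=\pol\bigl(\Gamma^\circ\cup\{\{d\}:d\in D\}\bigr).
\]
All operations in $\cl$ are idempotent. A set or relation is \emph{invariant} if
every operation in $\cl$ preserves it. The smallest invariant relation
containing tuples $r_1,\dots,r_n$ is
$\{f(r_1,\dots,r_n):f\in\cl\text{ is $n$-ary}\}$; we say that these tuples
\emph{generate} it.

\begin{definition}[\cite{bkozik}]
Let $A\subseteq F$ be nonempty invariant sets. We say that $A$ \emph{absorbs}
$F$, with \emph{witness} $h\in\cl$, if $h(x_1,\dots,x_n)\in A$ whenever all
$x_i$ lie in $F$ and at most one lies outside $A$.
\end{definition}

Write $f\star g$ for the operation $f(g(\bar x_1),\dots,g(\bar x_n))$, where
$\bar x_1,\dots,\bar x_n$ are disjoint blocks of variables. It witnesses every
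absorption that $f$ or $g$ witnesses. Hence finitely many absorptions have a
common witness, and dummy variables let us increase its arity. A
\emph{near-unanimity} operation has arity at least $3$ and returns $x$ whenever
all but at most one of its arguments equal $x$. Thus $\cl$ contains one exactly
when all singletons absorb $D$. An operation is \emph{conservative} if it
preserves all subsets of $D$. A \emph{Siggers} operation is a $4$-ary operation,
not necessarily idempotent, that satisfies $f(r,a,r,e)=f(a,r,e,a)$.

A $k$-ary \emph{fractional polymorphism} is a probability distribution on the
$k$-ary operations $f\in\pol(\Gamma)$ such that
$\mathbb{E}_f\,\nu(f(x_1,\dots,x_k))\le\frac1k\sum_i\nu(x_i)$ for all
$\nu\in\Delta$ and $x_1,\dots,x_k\in D$. Let $\supp(\Gamma,\Delta)$ be the set
of operations that have positive probability in some fractional polymorphism.
It contains the projections and is closed under composition~\cite{ko}.

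\subsection{Reductions}

A minimisation problem is \emph{$C$-hard} if it is NP-hard, given an instance
$I$ and a rational $\theta>0$, to distinguish $\opt(I)\le\theta$ from
$\opt(I)>C\theta$. This is the meaning of ``NP-hard to approximate within $C$''.
A problem is \emph{inapproximable} if it is $C$-hard for all $C$.

Every nonempty invariant relation is \emph{pp-definable} from $\Gamma^\circ$ and
the singletons, that is, definable using conjunction, equality and existential
quantification~\cite{geiger}. We also use the following two results. In
Min-UnCut we two-colour the vertices of an edge-weighted graph so as to minimise
the weight of the monochromatic edges.

\begin{theorem}[\cite{bjk,kmm,bulatov,zhuk}]\label{r:csp}
Let $\Sigma$ be a finite set of relations that includes all singletons. If
$\Sigma$ has a Siggers polymorphism, then instances of $\CSP(\Sigma)$ can be
decided, and solutions found, in polynomial time. Otherwise $\CSP(\Sigma)$ is
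NP-hard.
\end{theorem}

\begin{theorem}[\cite{kkmo} with \cite{openai}]\label{r:uncut}
Min-UnCut is inapproximable.
\end{theorem}

\section{Tractable languages}\label{s:tractable}

The criterion for exact solvability is known. We quote it in the form given by
Kolmogorov~\cite{kolmogorov}.

\begin{theorem}[\cite{ko,kkr,bulatov,zhuk}]\label{r:exact}
If $(\Gamma,\Delta)$ is a finite language and $\supp(\Gamma,\Delta)$ contains a
Siggers operation, then $\MCH(\Gamma,\Delta)$ is in PO.
\end{theorem}

Our criterion for approximability examines the cost pairs one at a time.

\begin{definition}
A pair $(Z,F)$ of nonempty invariant sets with $Z\subseteq F$ is \emph{tame} if
\begin{description}
\item[T1:] $Z$ absorbs $F$, or
\item[T2:] $|Z|=2$, both one-element subsets of $Z$ absorb $F$, and some binary
operation in $\cl$ is commutative on $Z$.
\end{description}
\end{definition}

\begin{theorem}\label{r:apx}
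Let $(\Gamma,\Delta)$ be a finite language. If $\cl$ contains a Siggers
operation and every cost pair is tame, then $\MCH(\Gamma,\Delta)$ is in APX.
\end{theorem}

\begin{example}
Let $D=\{a,b,c\}$, let $\Delta$ contain all functions $D\to\{0,1,\infty\}$, and
let $\Gamma$ consist of
\[
R=\{(a,a),(b,b),(c,a),(c,b)\},\qquad O=\{a,b\}^3\setminus\{(b,b,b)\}.
\]
Extend an idempotent operation on $\{a,b\}$ to $D$ as follows. If all ways of
replacing the arguments equal to $c$ by elements of $\{a,b\}$ give the same
value, return that value; otherwise return $c$. The extension is conservative
and preserves $R$.

The $4$-ary operation that returns $a$ exactly when at least two arguments are
$a$ preserves $O$. Its extension witnesses that every nonempty set other than
$\{a,b\}$ absorbs $D$. The binary operation that returns $a$ exactly when some
argument is $a$ preserves $O$ too. Hence all cost pairs are tame, and the
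problem is in APX.

No majority operation preserves $O$, so \cite{dhl,kz} do not give this
algorithm. Condition T2 is also needed. For any $h\in\cl$, changing the
arguments one by one from $a$ to $b$ changes the value at some step. Putting $c$
in that position forces the value $c$, because of $R$. So $\{a,b\}$ does not
absorb $D$.
\end{example}

We now describe the algorithm, under the hypothesis of Theorem~\ref{r:apx}, for
instances of $\MCH(\Gamma^\circ,\Delta^\circ)$.

\paragraph{Operations.}
Assign to each cost pair a type, T1 or T2, whose condition it satisfies. Let
$h\in\cl$ be a common witness of all the absorptions involved, of arity $K+1$
with $K\ge2$. If $t_1,t_2\in\cl$ are commutative on invariant sets $Z_1,Z_2$
respectively, then $t_2(t_1(x,y),t_1(y,x))$ is commutative on both. So we may
fix one $t\in\cl$ that is commutative on $Z$ for every pair $(Z,F)$ of type T2.
We use $h$ only through the following standard Helly property.

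\begin{lemma}\label{r:helly}
Let $\Omega\subseteq\prod_iF_i$ be preserved by $h$. Consider finitely many
conditions of the form $\sigma(i)\in A$, where $A$ absorbs $F_i$ with witness
$h$. If no $\sigma\in\Omega$ satisfies all the conditions, then there are at
most $K$ of them that no $\sigma\in\Omega$ satisfies together.
\end{lemma}
\begin{proof}
Suppose that a minimal unsatisfiable subfamily has more than $K$ members. For
$j=1,\dots,K+1$ choose $\sigma_j\in\Omega$ satisfying all its members except the
$j$th. Then $h(\sigma_1,\dots,\sigma_{K+1})$ satisfies the whole subfamily, a
contradiction.
\end{proof}

\paragraph{The linear program.}
Let $I$ be an instance with $\opt(I)<\infty$, and let $W$ be its set of soft
constraints. Each $u\in W$ has a variable $x_u$, a weight $w_u$ and a cost pair
$(Z_u,F_u)$, whose type it inherits. For $u$ of type T2 write
$Z_u=\{\top_u,\bot_u\}$, where $t(\top_u,\bot_u)=t(\bot_u,\top_u)=\top_u$. The
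relation
\[
S=\{(\phi(x_u))_{u\in W}:\phi\text{ is a solution of finite measure}\}
\subseteq\prod_{u\in W}F_u
\]
is nonempty and invariant. By Theorem~\ref{r:csp} we can compute its projections
$S_M$ onto all nonempty $M\subseteq W$ with $|M|\le K$ in polynomial time.

The linear program seeks probability distributions $p_u$ on $F_u$ and $p_M$ on
$S_M$ such that $p_M$ has marginal $p_u$ at each $u\in M$. With
$\epsilon_u=1-p_u(Z_u)$, it minimises $\sum_uw_u\epsilon_u$. Fix an optimal
solution. Since the point masses of any tuple of $S$ are feasible,
\begin{equation}\label{e:lp}
\sum_{u\in W}w_u\epsilon_u\le\opt(I).
\end{equation}

\paragraph{The rounding.}
Put $\gamma=1/(2K^3)$ and let time run through $[0,\gamma)$. At any time an
element $u\in W$ may have a \emph{demand}, which is a subset of $Z_u$ that
absorbs $F_u$ with witness $h$.
\begin{itemize}
\item If $\epsilon_u\ge\gamma$, then $u$ never has a demand.
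\item If $\epsilon_u<\gamma$ and $u$ has type T1, its demand is always $Z_u$.
\item If $\epsilon_u<\gamma$ and $u$ has type T2, its demand is initially
$\{\top_u\}$. It may be \emph{released} once, at a time $s_u$. It then has no
demand until time $d_u=s_u+\epsilon_u$, and from then on its demand is
$\{\bot_u\}$. If $\epsilon_u=0$, the new demand appears immediately.
\end{itemize}
At time $0$, and at each time $d_u<\gamma$, we repeat the following step until
some tuple of $S$ meets all current demands.
\begin{enumerate}
\item Choose a set $M$ of at most $K$ elements, all with demands, such that no
tuple of $S_M$ meets these demands. It exists by Lemma~\ref{r:helly}. Let $P$ be
the set of $v\in M$ of type T2 with demand $\{\bot_v\}$, and $Q$ the set of
those with demand $\{\top_v\}$.
\item Let $T$ be the set of $\sigma\in S_M$ with $\sigma(v)=\bot_v$ for $v\in P$
and $\sigma(v)\in Z_v$ for $v\in M\setminus P$. If $T$ is empty, \emph{fail}.
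\item Let $G=\{v\in Q:\sigma(v)=\bot_v\text{ for all }\sigma\in T\}$. Release an
element $u\in G$ for which $\epsilon_u$ is largest.
\end{enumerate}
The last instruction can be carried out. Indeed, $T$ is invariant, so combining
all its tuples with $t$ gives a tuple $\pi\in T$ such that
\begin{equation}\label{e:pi}
\pi(v)=\top_v\quad(v\in Q\setminus G),\qquad
\pi(v)=\bot_v\quad(v\in P\cup G).
\end{equation}
As $\pi$ does not meet all demands, $G$ is nonempty. There are at most $|W|$
releases, so the procedure runs in polynomial time.

The analysis rests on the next estimate, which is proved in
Appendix~\ref{s:loss}.

\begin{lemma}\label{r:loss}
If $u$ is released, then $p_u(\top_u)\le K^2d_u+K\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{r:apx}]
Suppose that the rounding fails. Then every $\sigma\in S_M$ has
$\sigma(v)\notin Z_v$ for some $v\in M$ or $\sigma(v)=\top_v$ for some $v\in P$.
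We have $\epsilon_v<\gamma$ on $M$ and $d_v<\gamma$ on $P$. A union bound for
$p_M$ and Lemma~\ref{r:loss} give
\[
1\le\sum_{v\in M}\epsilon_v+\sum_{v\in P}p_v(\top_v)
\le(K+K^2+K^3)\gamma<1,
\]
which is absurd. So the rounding does not fail.

For $\tau\in[0,\gamma)$ let $N_\tau$ be the set of elements without a demand
after all steps at time $\tau$. Some solution meets all the demands present at
that time, and its measure is at most $\sum_{u\in N_\tau}w_u$. Each $u$ belongs
to $N_\tau$ for a total time of at most $\epsilon_u$. By~\eqref{e:lp}, therefore,
$\sum_{u\in N_\tau}w_u\le\opt(I)/\gamma$ for some $\tau$. There are at most
$|W|+1$ systems of demands to compare, and Theorem~\ref{r:csp} finds a solution
for the best one. This approximates $\MCH(\Gamma^\circ,\Delta^\circ)$ within
$2K^3$.

Finally, take an instance of $\MCH(\Gamma,\Delta)$. Replace each application of
$\nu$ with positive weight by a soft constraint $\chi_{Z_\nu,F_\nu}$ of the same
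weight if $Z_\nu\ne\emptyset$, and by the constraint $F_\nu$ otherwise. Let
$w_0$ be the total weight of the applications of the second kind. The solutions
of finite measure are unchanged, and their new measure $m^\circ$ satisfies
$\lambda(m^\circ+w_0)\le m\le\mu(m^\circ+w_0)$. We obtain the ratio
$2K^3\mu/\lambda$.
\end{proof}

\section{Tools}\label{s:tools}

The results of this section do not assume that the language is narrow. The first
one rules out approximation schemes. It combines Uppman's description of the
relations definable by optimal solutions~\cite{uppman} with a gap theorem of
Jonsson, Krokhin and Kuivinen~\cite{jkk}; see Appendix~\ref{s:ptas}.

\begin{proposition}\label{r:ptas}
If $\supp(\Gamma,\Delta)$ contains no Siggers operation, then
$\MCH(\Gamma,\Delta)$ is $C$-hard for some $C>1$.
\end{proposition}

For the stronger form of hardness we isolate the effect of a single pair.

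\begin{definition}
A pair $(Z,F)$ of nonempty invariant sets with $Z\subseteq F$ is \emph{hard} if
for every $C$ there is a finite set $\Sigma$ of invariant relations such that
$\MCH(\Sigma,\{\chi_{Z,F}\})$ is $C$-hard.
\end{definition}

A pair that is not hard has a weak form of absorption, in which the arguments
from $Z$ must all be equal. The proof is in Appendix~\ref{s:weak}.

\begin{lemma}\label{r:weak}
If $(Z,F)$ is not hard, then there is $f\in\cl$ such that
\begin{equation}\label{e:weak}
f(e,\dots,e,c,e,\dots,e)\in Z
\end{equation}
for all $e\in Z$, all $c\in F$ and every position of $c$.
\end{lemma}

Barto and Kazda characterise absorption by the absence of certain relations, and
put these relations in a normal form using Ramsey's theorem. Applied to $F$ with
the operations of $\cl$, their two results give the following.

\begin{lemma}[{\cite[Sections 2.3 and 3]{bkazda}}]\label{r:stairs}
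Let $Z\subseteq F$ be nonempty invariant sets such that $Z$ does not absorb $F$.
For every $N$ there are $p,q\in Z$ and $c_1,\dots,c_N\in F$ such that the
relation generated by the tuples
\[
r_i=(\underbrace{p,\dots,p}_{i-1},c_i,\underbrace{q,\dots,q}_{N-i}),
\qquad i=1,\dots,N,
\]
is disjoint from $Z^N$.
\end{lemma}

When $Z$ has two elements, weak absorption without absorption yields an equality
constraint that can be violated at a bounded price. We prove this in
Appendix~\ref{s:equality}.

\begin{lemma}\label{r:equality}
Let $Z\subseteq F$ be invariant sets with $|Z|=2$. Suppose that some $f\in\cl$
satisfies~\eqref{e:weak} but that $Z$ does not absorb $F$. Then there is an
invariant relation $E\subseteq Z^2\times F^2$ such that, for all $x,y\in Z$,
\begin{enumerate}
\item $(x,y,z,z')\in E$ for some $z,z'\in F$, and
\item $(x,y,z,z')\in E$ for some $z,z'\in Z$ if and only if $x=y$.
\end{enumerate}
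\end{lemma}

\section{Cores}\label{s:core}

For constant factors it matters only whether a cost is zero, positive or
infinite. We therefore use the ordinary core of $\Gamma^\circ$ in place of the
valued cores of~\cite{uppman}.

\begin{definition}
A language $(\Gamma,\Delta)$ is a \emph{zero-core} if every unary polymorphism
of $\Gamma^\circ$ is a bijection. A \emph{zero-core of} $(\Gamma,\Delta)$ is its
restriction to $g(D)$, where $g$ is a unary polymorphism of $\Gamma^\circ$ with
smallest image.
\end{definition}

Such a restriction $(\Gamma',\Delta')$ is a zero-core. Indeed, $g(D)$ meets every
nonempty $Z_\nu$, so $(\Gamma')^\circ$ is the restriction of $\Gamma^\circ$. A
non-bijective unary polymorphism of it, composed with $g$, would have a smaller
image than $g$. Restrictions of narrow languages are narrow.

\begin{proposition}\label{r:core}
Let $(\Gamma',\Delta')$ be a zero-core of $(\Gamma,\Delta)$. If
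$\MCH(\Gamma',\Delta')$ is in APX, or is inapproximable, then the same is true
of $\MCH(\Gamma,\Delta)$.
\end{proposition}
\begin{proof}
Let $I'$ be the restriction of an instance $I$ to $g(D)$. Solutions to $I'$ solve
$I$ with the same measure. If $\phi$ solves $I$, then $g\circ\phi$ solves $I'$.
Since $g$ preserves $Z_\nu$ and $F_\nu$, we have
$\nu(g(d))\le(\mu/\lambda)\nu(d)$ for all $d$. Hence
$\opt(I)\le\opt(I')\le(\mu/\lambda)\opt(I)$, and both claims follow.
\end{proof}

In a zero-core all invariant relations can be added, at the cost of a factor
that does not depend on the relations.

\begin{proposition}\label{r:relations}
Let $(\Gamma,\Delta)$ be a zero-core and $\Sigma$ a finite set of invariant
relations. If $\MCH(\Sigma,\Delta^\circ)$ is $(2C\mu/\lambda)$-hard, then
$\MCH(\Gamma,\Delta)$ is $C$-hard.
\end{proposition}
\begin{proof}
Take an instance and a threshold $\theta>0$. We may assume that no constraint
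relation is empty. Replace the constraints by their pp-definitions, and remove
equalities by identifying variables and adding their weights. This preserves the
optimum and leaves only relations from $\Gamma^\circ$ and singletons.

We remove the singletons as in~\cite{bjk}. Add a variable $y_d$ for each
$d\in D$, and a constraint $((y_{d_1},\dots,y_{d_r}),R)$ for each
$R\in\Gamma^\circ$ and $(d_1,\dots,d_r)\in R$. Replace each constraint
$(x,\{d\})$ by identifying $x$ with $y_d$. An old solution extends to a new one
by $y_d\mapsto d$. Conversely, a new solution $\phi$ defines a unary polymorphism
$g:d\mapsto\phi(y_d)$ of $\Gamma^\circ$. It is a bijection, so $g^{-1}$ is a
power of $g$, and it maps each $Z_\nu$ and $F_\nu$ onto itself. Thus
$g^{-1}\circ\phi$ gives an old solution of the same measure. We now have an
instance $I$ of $\MCH(\Gamma^\circ,\Delta^\circ)$ with the original optimum.

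Form an instance $I'$ of $\MCH(\Gamma,\Delta)$ by three replacements.
\begin{itemize}
\item A soft constraint $\chi_{Z_\nu,F_\nu}$ becomes $\nu$, with the same weight.
\item A constraint $Z_\nu$ becomes $\nu$, with weight $3C\mu\theta/\lambda$.
\item The remaining constraints $F_\nu$ become applications of the corresponding
$\nu$, with equal positive weights of sum at most $\theta$.
\end{itemize}
If $\opt(I)\le\theta$, then $\opt(I')\le2\mu\theta$. A solution to $I'$ of
measure at most $2C\mu\theta$ satisfies all the replaced constraints, and has
measure at most $2C\mu\theta/\lambda$ in $I$. So the threshold $2\mu\theta$
completes the reduction.
\end{proof}

\section{Proof of Theorem~\ref{r:main}}\label{s:main}

We first show that the two kinds of pairs exhaust the possibilities in a narrow
language.

\begin{lemma}\label{r:pairs}
Let $Z\subseteq F$ be nonempty invariant sets with $|Z|\le2$ or $Z=F$. Then
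$(Z,F)$ is tame or hard.
\end{lemma}
\begin{proof}
Suppose that $(Z,F)$ is not hard, and take $f$ from Lemma~\ref{r:weak}. If $Z=F$
or $|Z|=1$, then $f$ witnesses T1. So assume that $Z=\{a,b\}$ and that T1 fails.
We prove T2.

Take $E$ from Lemma~\ref{r:equality}. For variables $x,y$ ranging over $Z$,
consider the constraint $E(x,y,z,z')$ with new variables $z,z'$, each carrying a
soft constraint $\chi_{Z,F}$ of weight $w$. The least cost of this gadget is $0$
if $x=y$, and lies in $[w,2w]$ otherwise.

Let $e\in Z$. With the additional constraint $y\in\{e\}$, the gadget simulates
$\chi_{\{e\},Z}$ within a factor $2$. Hence $(\{e\},Z)$ is not hard. By
Lemma~\ref{r:weak}, $\{e\}$ absorbs $Z$ with some witness $g$. Now apply
$g\star f$ to arguments from $F$ of which at most one differs from $e$. All
inner values lie in $Z$ by~\eqref{e:weak}, and at most one differs from $e$. The
result is therefore $e$. So $\{e\}$ absorbs $F$.

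Suppose that no binary operation in $\cl$ is commutative on $Z$. Then $(a,b)$
and $(b,a)$ generate no further pair, so disequality on $Z$ is invariant. Given
an instance of Min-UnCut, take a variable ranging over $Z$ for each vertex. For
each edge $xy$ add a variable $y'\in Z$ with $y'\ne y$, and put the gadget on
$x,y'$ with the weight of the edge. The optimum lies between the Min-UnCut
optimum and twice that value. By Theorem~\ref{r:uncut} the pair $(Z,F)$ is hard,
a contradiction.
\end{proof}

\begin{lemma}\label{r:converse}
If a narrow zero-core $(\Gamma,\Delta)$ does not satisfy the hypothesis of
Theorem~\ref{r:apx}, then $\MCH(\Gamma,\Delta)$ is inapproximable.
\end{lemma}
\begin{proof}
If $\cl$ has no Siggers operation, let $\Sigma$ consist of $\Gamma^\circ$ and the
singletons. By Theorem~\ref{r:csp} it is NP-hard to distinguish optimum $0$ from
optimum $\infty$ in $\MCH(\Sigma,\Delta^\circ)$. Otherwise some cost pair is not
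tame. Narrowness gives $|Z|\le2$ or $Z=F$ for this pair, so it is hard by
Lemma~\ref{r:pairs}. In both cases Proposition~\ref{r:relations} applies for
every $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{r:main}]
If $\supp(\Gamma,\Delta)$ contains a Siggers operation, we are in case~1. Assume
that it does not. If $(\Gamma',\Delta')$ satisfies the hypothesis of
Theorem~\ref{r:apx}, then that theorem and Propositions~\ref{r:core}
and~\ref{r:ptas} give case~2. If it does not, then Lemma~\ref{r:converse} and
Proposition~\ref{r:core} give case~3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{r:conservative}]
Here $\Gamma^\circ$ contains all unary relations. So the language is a narrow
zero-core, and $\cl$ is the set of conservative polymorphisms of $\Gamma$. The
pairs $(\{d\},F)$ are all tame exactly when $\cl$ contains a near-unanimity
operation. In that case $\cl$ also contains a Siggers operation~\cite{kmm}, and a
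pair $(Z,D)$ with $|Z|=2$ is tame exactly when $Z$ absorbs $D$ or some binary
operation in $\cl$ is commutative on $Z$. All remaining pairs have $Z=F$. Apply
Theorem~\ref{r:apx} and Lemma~\ref{r:converse}.
\end{proof}

\appendix

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{r:loss}}\label{s:loss}

For a released element $v$, let $M_v,P_v,G_v,T_v$ be the sets from the step that
released it, and let $\pi_v\in T_v$ be as in~\eqref{e:pi}. Every $v'\in P_v$ was
released in an earlier step, and $d_{v'}\le s_v$.

Unfold the release of $u$ into a labelled tree. The root $r$ has label $u$, and
a node with label $v$ has one child with label $v'$ for each $v'\in P_v$. The
tree is finite. We write $u_x$ for the label of a node $x$, and abbreviate
$M_{u_x}$ to $M_x$, $s_{u_x}$ to $s_x$, and so on. Thus
\begin{equation}\label{e:times}
s_y\le d_y\le s_x\qquad\text{whenever $y$ is a child of $x$.}
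\end{equation}

A \emph{realisation} is a family $\sigma$ of tuples $\sigma_x\in S_{M_x}$, one
for each node, such that $\sigma_y(u_y)=\sigma_x(u_y)$ whenever $y$ is a child of
$x$. The set of realisations is preserved by $\cl$. By~\eqref{e:pi}, the family
$\pi=(\pi_x)_x$ is a realisation: since $u_y\in G_y\cap P_x$, both sides of the
required equality are $\bot_{u_y}$.

We consider three kinds of conditions on a realisation $\sigma$.
\begin{description}
\item[$L_x$:] $\sigma_x(v)\in Z_v$ for all $v\in G_x$.
\item[$B_x$:] $\sigma_x(u_x)=\bot_{u_x}$.
\item[$A_{x,v}$:] $\sigma_x(v)\in Z_v$ if $v$ has type T1, and
$\sigma_x(v)=\top_v$ if $v$ has type T2. This condition is defined for
$v\in M_x\setminus(P_x\cup G_x)$.
\end{description}
The realisation $\pi$ satisfies all of them. Conditions of the last two kinds
have the form required in Lemma~\ref{r:helly}. Moreover,
\begin{equation}\label{e:rule}
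\text{$L_x$, all $A_{x,v}$, and $B_y$ for all children $y$ of $x$ together imply
$B_x$,}
\end{equation}
because they imply $\sigma_x\in T_x$, and $u_x\in G_x$. For a set $X$ of nodes
let $\Omega_X$ be the set of realisations that satisfy $\sigma_r(u)=\top_u$ and
$L_x$ for all $x\in X$. It is preserved by $\cl$.

\begin{claim}
There are a set $X$ of nodes with $\sum_{x\in X}\epsilon_{u_x}\le Kd_u$ and a set
$\Phi$ of at most $K$ conditions $A_{x,v}$ such that no member of $\Omega_X$
satisfies $\Phi$.
\end{claim}
\begin{proof}
We maintain a set $X$ and a set $\Phi$ of at most $K$ conditions of the kinds $A$
and $B$ such that no member of $\Omega_X$ satisfies $\Phi$. Start with
$X=\emptyset$ and $\Phi=\{B_r\}$.

While $\Phi$ contains a condition of kind $B$, choose $B_x\in\Phi$ with $s_x$
largest, and \emph{expand} $x$ as follows. Add $x$ to $X$, and replace $B_x$ by
all the conditions $A_{x,v}$ and the conditions $B_y$ for the children $y$ of
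$x$. By~\eqref{e:rule}, still no member of $\Omega_X$ satisfies $\Phi$. Then use
Lemma~\ref{r:helly} to discard conditions, keeping this property, until at most
$K$ remain. For $y\ne r$, the condition $B_y$ enters $\Phi$ only when the parent
of $y$ is expanded. So each node is expanded at most once, and the loop ends.

It remains to bound the sum. By~\eqref{e:times}, each interval $(s_x,d_x]$ lies
in $(0,d_u]$, and its length is $\epsilon_{u_x}$. So it suffices to show that
each $\tau>0$ lies in $(s_x,d_x]$ for at most $K$ nodes $x\in X$.

Consider the first moment, at the start or after a completed expansion, at which
$\Phi$ contains no $B_x$ with $s_x\ge\tau$. Nodes expanded before this moment
have $s_x\ge\tau$, by the rule for choosing $x$. Nodes expanded after it have
$s_x<\tau$, by~\eqref{e:times}. Let $x\in X$ satisfy $s_x<\tau\le d_x$. Then $x$
is expanded after this moment. Either $x$ is the root, or its parent $x'$ has
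$s_{x'}\ge d_x\ge\tau$ and was expanded before. In both cases $B_x$ belongs to
$\Phi$ at this moment. Since $|\Phi|\le K$, there are at most $K$ such nodes.
\end{proof}

Fix such sets $X$ and $\Phi$. The conditions in $\Phi$ need not have high
probability under the linear program. The operation $t$ lets us replace them by
conditions that do.

\begin{claim}
Every $\sigma\in\Omega_X$ has $\sigma_x(v)\notin Z_v$ for some $A_{x,v}\in\Phi$.
\end{claim}
\begin{proof}
Suppose that $\sigma$ is a counterexample, and let $\sigma'=t(\sigma,\pi)$. This
is a realisation with $\sigma'_r(u)=t(\top_u,\bot_u)=\top_u$. It satisfies $L_x$
for $x\in X$, since $\sigma$ and $\pi$ do. So $\sigma'\in\Omega_X$. Let
$A_{x,v}\in\Phi$. If $v$ has type T1, then $\sigma_x(v),\pi_x(v)\in Z_v$, and so
$\sigma'_x(v)\in Z_v$. If $v$ has type T2, then $\sigma_x(v)\in Z_v$ and
$\pi_x(v)=\top_v$, and so $\sigma'_x(v)=\top_v$. Thus $\sigma'$ satisfies $\Phi$,
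a contradiction.
\end{proof}

Now sample a realisation from the root downwards. Draw $\sigma_r$ from $p_{M_r}$.
For a child $y$ of $x$, draw $\sigma_y$ from $p_{M_y}$ conditioned on
$\sigma_y(u_y)=\sigma_x(u_y)$. As $p_{M_x}$ and $p_{M_y}$ have the same marginal
at $u_y$, this is well defined and each $\sigma_x$ has distribution $p_{M_x}$.

If $\sigma_r(u)=\top_u$, then by the second claim either some $L_x$ with $x\in X$
fails, or $\sigma_x(v)\notin Z_v$ for some $A_{x,v}\in\Phi$. Recall that
$|G_x|\le K$, that $u_x$ maximises $\epsilon_v$ over $G_x$, and that
$\epsilon_v<\gamma$ for all $v\in M_x$. Hence
\[
p_u(\top_u)
\le\sum_{x\in X}\sum_{v\in G_x}\epsilon_v+\sum_{A_{x,v}\in\Phi}\epsilon_v
\le K\sum_{x\in X}\epsilon_{u_x}+K\gamma
\le K^2d_u+K\gamma .
\]

\subsection{Proof of Proposition~\ref{r:ptas}}\label{s:ptas}

We use two known facts.
\begin{enumerate}
\item If a nonempty relation is preserved by $\supp(\Gamma,\Delta)$, then it is
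the projection, onto some tuple of variables, of the set of optimal solutions to
an instance of $\MCH(\Gamma,\Delta)$ with finite
optimum~\cite[Section~4]{uppman}.
\item If a relation $R$ has no Siggers polymorphism, then for some $\delta>0$ it
is NP-hard to distinguish satisfiable instances of $\CSP(\{R\})$ from those in
which every assignment violates at least a $\delta$-fraction of the
constraints~\cite{jkk}.
\end{enumerate}
The second fact is proved in~\cite{jkk} for cores, under a hypothesis equivalent
to ours by~\cite{kmm}. Passing to the core changes neither the existence of a
Siggers polymorphism nor the number of constraints that can be satisfied.

Let $R$ be the set of $4$-ary operations in $\supp(\Gamma,\Delta)$, viewed as a
relation of arity $|D|^4$. It is preserved by $\supp(\Gamma,\Delta)$. A $4$-ary
polymorphism of $R$, applied to the four projections, returns its own table and
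so belongs to $R$. Hence $R$ has no Siggers polymorphism.

Let $I_R$ be the instance that the first fact provides for $R$, and put
$\alpha=\opt(I_R)$. Choose a rational $\beta>0$ such that all non-optimal
solutions to $I_R$ have measure at least $\alpha+\beta$. In an instance of
$\CSP(\{R\})$ with $n\ge1$ constraints, replace each constraint by a copy of
$I_R$, adding the weights on shared variables. If the instance is satisfiable,
the optimum is $n\alpha$. If every assignment violates $\delta n$ constraints,
the optimum is at least $n(\alpha+\delta\beta)$. We may take $\delta$ rational.
The threshold $n(\alpha+\delta\beta/3)$ then gives $C$-hardness for
$C=(3\alpha+2\delta\beta)/(3\alpha+\delta\beta)>1$.

\subsection{Proof of Lemma~\ref{r:weak}}\label{s:weak}

Suppose that no $f\in\cl$ satisfies~\eqref{e:weak}. We show that $(Z,F)$ is hard.

Let $J=Z\times F$, and define $\alpha,\beta\in F^J$ by $\alpha(e,c)=e$ and
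$\beta(e,c)=c$. For $n\ge1$ let $R_n\subseteq(F^J)^n$ be generated by the $n$
tuples $(\alpha,\dots,\alpha,\beta,\alpha,\dots,\alpha)$. The entries of the
tuple obtained by applying $f$ to these generators are exactly the values
in~\eqref{e:weak}. So every tuple of $R_n$ has an entry outside $Z$.

A Label Cover instance consists of a bipartite graph $(U,V,H)$, alphabets $A_U$
and $A_V$, and a map $g_{uv}:A_U\to A_V$ for each edge $uv\in H$. A labelling
$\ell$ satisfies $uv$ if $g_{uv}(\ell(u))=\ell(v)$. For every $\delta>0$ there
are fixed alphabets for which it is NP-hard to distinguish instances where all
edges can be satisfied from those where at most a $\delta$-fraction can
be~\cite{almss,raz}. Given $C\ge1$, choose $\delta<1/(8C^2|J|^2)$.

We follow the set cover construction of~\cite{ly}, using as in~\cite{abss} that
it produces exact covers. For each vertex $y$ and each label $i$ in its alphabet,
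take a block $x_{y,i}$ of variables indexed by $J$. Each of these variables
carries a soft constraint $\chi_{Z,F}$ whose weight is the degree of $y$. For
each edge $uv$ and each $X\subseteq A_V$, impose $R_n$ on the blocks
\[
x_{u,i}\quad(g_{uv}(i)\in X)\qquad\text{and}\qquad
x_{v,j}\quad(j\in A_V\setminus X),
\]
where $n$ is their number. Since $1\le n\le|A_U|+|A_V|$, only finitely many
relations are used. Put $\theta=2|J||H|$.

If $\ell$ satisfies all edges, assign $\beta$ to the blocks $x_{y,\ell(y)}$ and
$\alpha$ to the others. Each constraint contains exactly one of the blocks
$x_{y,\ell(y)}$, so it receives a generator of $R_n$. The measure is at most
$\theta$.

Conversely, take a solution of measure at most $C\theta$. Let $L_y$ be the set of
labels $i$ for which $x_{y,i}$ has an entry outside $Z$. For an edge $uv$, the
constraint with $X=L_v$ shows that $g_{uv}(i)\in L_v$ for some $i\in L_u$. Also
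$\sum_{uv\in H}(|L_u|+|L_v|)\le C\theta$. So at least half of the edges have
$|L_u|+|L_v|\le4C|J|$, and hence $|L_u||L_v|\le4C^2|J|^2$. Choosing labels
independently and uniformly from the nonempty sets $L_y$ satisfies, in
expectation, a fraction at least $1/(8C^2|J|^2)>\delta$ of the edges. This proves
$C$-hardness.

\subsection{Proof of Lemma~\ref{r:equality}}\label{s:equality}

Let $n$ be the arity of $f$. Apply Lemma~\ref{r:stairs} with $N=2n+1$, and put
$j=n+1$ and $c=c_j$. We claim that no ternary $g\in\cl$ satisfies
\begin{equation}\label{e:g}
g(p,p,q)=p,\qquad g(p,c,q)\in Z,\qquad g(p,q,q)=q.
\end{equation}
Suppose that $g$ does, and let $r'_l=g(r_{j+l},r_j,r_l)\in F^N$ for
$l=1,\dots,n$. Consider the $i$th entry of $r'_l$.
\begin{itemize}
\item If $i<j$ and $i\ne l$, it is $g(p,p,p)$ or $g(p,p,q)$, and so equals $p$.
\item If $i=j$, it is $g(p,c,q)$, which lies in $Z$.
\item If $i>j$ and $i\ne j+l$, it is $g(p,q,q)$ or $g(q,q,q)$, and so equals $q$.
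\end{itemize}
Thus in each coordinate all but at most one of $r'_1,\dots,r'_n$ have the same
entry from $Z$. By~\eqref{e:weak} we get $f(r'_1,\dots,r'_n)\in Z^N$, contrary to
Lemma~\ref{r:stairs}. This proves the claim. In particular $p\ne q$, since
otherwise the first projection would satisfy~\eqref{e:g}. Hence $Z=\{p,q\}$.

Let $R\subseteq Z\times F\times Z$ be generated by $(p,p,p)$, $(p,c,q)$ and
$(q,q,q)$. By the claim, $R$ has no tuple $(p,z,q)$ with $z\in Z$. There are two
cases.
\begin{itemize}
\item Suppose that $(q,z,p)\in R$ for some $z$. Define
\[
E(x,y,z,z')\iff R(x,z,y)\wedge R(y,z',x).
\]
Every pair $(x,y)\in Z^2$ extends to a tuple of $E$. If $x=y$, we can take
$z=z'=x$. If $x\ne y$, one of the two atoms has the form $R(p,\cdot,q)$, and its
middle entry lies outside $Z$.
\item Suppose that there is no such $z$. Define
\[
E(x,y,z,z')\iff\exists v\;\bigl(R(x,z,v)\wedge R(y,z',v)\bigr).
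\]
Every pair $(x,y)\in Z^2$ extends to a tuple of $E$, using $v=q$. If $x=y$, we
can take $z=z'=v=x$. Conversely, $z,z'\in Z$ forces $x=v=y$.
\end{itemize}
In both cases $E$ is invariant and has the two required properties.

\end{document}
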